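# Color-kinematics duality and the double copy at all multiplicities for higher-derivative Yang-Mills theory and quadratic gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every tree amplitude of higher-derivative (Lee-Wick) Yang-Mills theory, with any number of gluons and massive ghosts, is a signed sum of ordinary Yang-Mills amplitudes in higher dimension. This gives local numerators obeying all Jacobi identities, and a double copy without spurious poles. We derive the complete nonlinear action of that double copy, which is Einstein-Weyl gravity coupled to two scalar fields. Its amplitudes equal those of pure Einstein-Weyl gravity for up to three ghosts and any number of gravitons. For four ghosts we compute the difference and prove that no other finite combination of Kaluza-Klein amplitudes removes it.

## I. Introduction

Graviton tree amplitudes can be assembled from gluon amplitudes [1]. The mechanism is color-kinematics duality: once the numerators of a gauge theory obey the Jacobi identities of its color factors, they may replace those factors [2,3]. It is natural to ask whether this extends to the four-derivative versions of the two theories, Lee-Wick Yang-Mills theory [4] and quadratic gravity [5]. Each contains a massive ghost, which we call a Merlin particle, following Ref. [6].

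Johansson and Nohle found a double copy for conformal gravity [7]. Johansson, Mogull and Teng proposed the map

$$(\text{higher-derivative YM})\otimes\text{YM}=\text{Einstein-Weyl}$$

for the minimal theories studied here, and obtained the amplitudes with at most one Merlin leg [8]. Menezes treated several Merlin legs and verified the duality through four points [6]. He left open whether it continues to higher points, and whether the double copy is then free of spurious poles. Later work includes an off-shell map through cubic order [9] and a Berends-Giele recursion that recovers the three- and four-Merlin amplitudes [10]. To our knowledge, neither question has been settled.

The danger of spurious poles is real, since they do occur in the double copy of massive Yang-Mills theory at five points [11]. They are absent when the masses are conserved momenta in extra dimensions [12,13]. A single such reduction cannot describe our theory, however. With four legs of mass $M$, it requires the squared masses exchanged in the three channels to add up to $4M^2$, while only $0$ and $M^2$ are available.

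In this paper we show that a signed sum of reductions does describe it. Our results are:

- a closed formula for all gauge-theory trees, with duality-satisfying numerators, Eq. (4);
- the exact local action that generates their double copy, Eq. (11);
- all pure Einstein-Weyl trees with at most four Merlin legs, Eqs. (13) and (14), and a proof that the correction needed at four Merlin legs is unavoidable.

The proofs use a nilpotent wave function in the extra dimensions. This device is inspired by the anticommuting coordinates of Parisi and Sourlas [14].

We use the mostly-plus metric, take all momenta incoming and suppress couplings. For a set $I$ of legs, $p_I=\sum_{i\in I}p_i$. At four points $s=-p_{12}^2$, $t=-p_{23}^2$ and $u=-p_{13}^2$.

## II. Review of the duality and the double copy in higher dimensions

We rely on two known results, valid in every dimension and at every multiplicity. The tree amplitudes of ordinary Yang-Mills theory and of Einstein gravity can be written as sums over cubic trees $\Gamma$,

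$$\hat A_n=\sum_\Gamma\frac{c_\Gamma\, n_\Gamma}{\prod_{I\in\Gamma}\hat p_I^2},\qquad \hat M_n=\sum_\Gamma\frac{n_\Gamma\, n_\Gamma}{\prod_{I\in\Gamma}\hat p_I^2}.\tag{1}$$

In the first formula, the $n_\Gamma$ can be chosen polynomial in momenta and polarizations, with the same antisymmetry and Jacobi relations as the color factors $c_\Gamma$ [15]. The second then holds for graviton polarizations $e_Me_N$ with $e^2=0$ [3], and these span all spin-two states. We normalize $\hat M_n$ by the action $\int\sqrt{-G}\,R$ with waves $\delta G_{MN}=e_Me_Ne^{i\hat p\cdot\hat x}$. Overall constants depending only on $n$ are left implicit in numerator formulas such as (1).

A *Kaluza-Klein sector* is a choice $\hat p_i=(p_i,k_i)$ with $\sum_i k_i=0$ and purely four-dimensional polarizations. Leg $i$ then has squared mass $k_i^2$. The denominators become $p_I^2+m_I^2$, where $m_I^2=k_I^2$.

## III. Review of tree amplitudes from classical solutions

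We use the perturbiner form of the Berends-Giele method [16]. Take $n$ linearized plane waves $\Phi_i$ with generic momenta summing to zero, complex if $n=3$. Introduce commuting parameters with $\lambda_i^2=0$, and write $\lambda_I=\prod_{i\in I}\lambda_i$. The perturbiner

$$\Phi=\sum_i\lambda_i\Phi_i+\sum_{|I|\ge2}\lambda_I\Phi_I,\qquad \Phi_I\propto e^{ip_I\cdot x},$$

solves the field equations through order $n-2$. The momenta $p_I$ with $2\le|I|\le n-2$ are off shell, so to this order $\Phi$ is unique up to gauge transformations. The tree amplitude is the coefficient of $\lambda_1\cdots\lambda_n$ in the action $S[\Phi]$, with the volume factor removed.

Two consequences will be used. First, a perturbiner lying in some family of configurations is also stationary within that family, so the restricted action gives the same amplitude. Second, auxiliary fields may be eliminated.

## IV. Higher-derivative Yang-Mills amplitudes

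The gauge theory is

$$\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}-\frac1{2M^2}(D^\mu F_{\mu\nu})^2 .\tag{2}$$

Its external waves are $A_\mu=e_\mu e^{ip\cdot x}$ with $e\cdot p=0$. Gluons have $p^2=0$ and Merlin particles have $p^2=-M^2$.

### A. Tree amplitudes at all multiplicities

Let legs $1,\dots,m$ be Merlin particles and the remaining legs gluons. Choose orthogonal vectors $v_1,\dots,v_m$ with $v_i^2=M^2/2$. Let $\mathcal D_m$ be the set of permutations of $\{1,\dots,m\}$ without fixed points, and let $\mathrm{cyc}\,\pi$ count cycles. Each $\pi\in\mathcal D_m$ defines a sector:

$$k_i=v_i-v_{\pi(i)}\quad(i\le m),\qquad k_i=0\quad(i>m).\tag{3}$$

In this sector, $m_I^2/M^2$ is the number of Merlin legs in $I$ that $\pi$ sends outside $I$.

Our first result is that, for all $n$ and $m$ and all polarizations, the tree amplitudes of (2) are

$$\boxed{A_n=\sum_{\pi\in\mathcal D_m}(-1)^{\mathrm{cyc}\,\pi}\hat A_n(\pi)=\sum_{\pi\in\mathcal D_m}\sum_\Gamma\frac{(-1)^{\mathrm{cyc}\,\pi}\,c_\Gamma\,n_\Gamma(\pi)}{\prod_{I\in\Gamma}\big(p_I^2+m_I^2(\pi)\big)} .}\tag{4}$$

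The numerators are local and obey every Jacobi identity at fixed $\pi$. Thus the duality holds sector by sector, as it does in spontaneously broken theories [12]. Individual sectors can have poles at $m_I^2\ge2M^2$, and Eq. (4) implies that these cancel in the sum.

The proof has three steps. The first two apply to gravity as well. We use units $M^2=2$.

**Step 1: a nilpotent wave function.** Add $d\ge m+2$ flat coordinates $y_a$ of period $2\pi$, and write $\langle\cdot\rangle$ for the average over them. With constant Grassmann numbers $\theta_a,\bar\theta_a$, define

$$u_a=\theta_ae^{iy_a},\qquad\bar u_a=\bar\theta_ae^{-iy_a},\qquad\nu_a=\bar\theta_a\theta_a,$$

$$\psi=\sum_au_a,\qquad\bar\psi=\sum_a\bar u_a,\qquad N=\sum_a\nu_a,\qquad\varepsilon=\psi\bar\psi .$$

Sums over internal indices are always written explicitly. We have $\varepsilon^2=0$, $\langle\varepsilon\rangle=-N$, and $N^j\ne0$ for $j\le d$. The commuting function

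$$\Omega=N+\varepsilon=\sum_{a\ne b}\theta_a\bar\theta_b\,e^{i(y_a-y_b)}\tag{5}$$

contains only internal momenta with $k^2=M^2$.

In the ordinary higher-dimensional theory, multiply the wave of each of the first $m$ legs by $\Omega$. Expanding (5) assigns a pair $(a_i,b_i)$ to each such leg. A term survives only if the $a_i$ are distinct and the $b_i$ are distinct. Internal momentum conservation then forces $b_i=a_{\pi(i)}$ for some $\pi\in\mathcal D_m$, which is the sector (3). The coefficient of this term is

$$\prod_i\theta_{a_i}\bar\theta_{a_{\pi(i)}}=(-1)^m\,\mathrm{sgn}\,\pi\prod_i\nu_{a_i}=(-1)^{\mathrm{cyc}\,\pi}\prod_i\nu_{a_i}.$$

Summing over the $a_i$, the amplitude of these waves is

$$N^m\sum_{\pi\in\mathcal D_m}(-1)^{\mathrm{cyc}\,\pi}\hat A_n(\pi).\tag{6}$$

**Step 2: reduction to finitely many fields.** Call an internal tensor *admissible* if it is obtained from $1$, $N$ and $\varepsilon$ by differentiation, multiplication, contraction and linear combination. Its *degree* is the number of $\theta$'s it contains. Appendix A shows that admissible tensors of fixed rank and degree form a finite-dimensional space.

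Consider the Yang-Mills equations in Lorenz gauge, or $R_{MN}=0$ in harmonic gauge. Both express the wave operator acting on the field as a sum of contracted products of fields and derivatives. Every free index sits on a field or a derivative. The wave operator preserves each space of admissible tensors and is invertible there for generic $p_I$. By induction, $\Phi_I$ is admissible, and its degree is the number $j(I)$ of Merlin legs in $I$.

Suppose that, after a gauge transformation and up to terms that drop out of the action, the perturbiner has the form $\sum_\alpha X_\alpha(y)\phi_\alpha(x)$. Here the $X_\alpha$ are fixed admissible tensors of degrees $d_\alpha\le2$, and powers of $N$ are absorbed into the $\phi_\alpha$. An admissible scalar of degree $j$ averages to a multiple of $N^j$. The averaged action is therefore $S_4[N^{d_\alpha}\phi_\alpha]$, where $S_4$ is the four-dimensional action computed by setting $N=1$ in the multiplication rules.

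By degree counting, $\phi_{\alpha,I}=N^{j(I)-d_\alpha}\tilde\phi_{\alpha,I}$ with ordinary functions $\tilde\phi_{\alpha,I}$, which vanish if $j(I)<d_\alpha$. At order $\lambda_I$, the variation with respect to $\phi_\alpha$ is $N^{j(I)+d_\alpha}$ times the field equation of $S_4$ for $\tilde\phi$. This power of $N$ is nonzero because $d\ge m+2$. Hence $\tilde\phi$ is a perturbiner of $S_4$, and the higher-dimensional amplitude is $N^m$ times that of $S_4$. Comparison with (6) shows that *the signed sum is the tree amplitude of $S_4$*.

**Step 3: the reduced gauge theory.** Up to powers of $N$, the admissible scalars are $1$ and $\varepsilon$, and the only admissible vector is $z_a=\partial_a\varepsilon$ (Appendix A). Thus

$$\hat A_\mu=A_\mu+\varepsilon B_\mu,\qquad\hat A_a=z_aC .$$

A gauge transformation with parameter proportional to $\varepsilon C$ removes $C$. Then $\hat F_{ab}=0$ and $\hat F_{a\mu}=z_aB_\mu$. At $N=1$ we have $\langle\varepsilon\rangle=-1$ and $\sum_az_a^2=M^2\varepsilon$, so

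$$\mathcal L_4=-\frac14F_{\mu\nu}F^{\mu\nu}-B^\nu D^\mu F_{\mu\nu}+\frac{M^2}2B_\mu B^\mu .\tag{7}$$

Eliminating $B$ gives (2). For both kinds of leg the linear wave in $A_\mu$ is $e_\mu e^{ip\cdot x}$. This proves (4). ∎

### B. Scattering of Merlin particles

For $m=0$, Eq. (4) gives the Yang-Mills amplitude, and for $m=1$ it gives zero, as in Ref. [8]. For $m=2$ it gives minus a five-dimensional amplitude, the familiar description of one massive line [13]. For $m=3$ it gives $-2$ times a six-dimensional amplitude whose internal momenta form an equilateral triangle.

For $m=4$ there are nine permutations. Label the four-point sectors by $(m_s^2,m_t^2,m_u^2)/M^2$. Then

$$A_4=\hat A_{(0,2,2)}+\hat A_{(2,0,2)}+\hat A_{(2,2,0)}-2\big[\hat A_{(2,1,1)}+\hat A_{(1,2,1)}+\hat A_{(1,1,2)}\big].\tag{8}$$

In any sector, the $s$-channel residue is proportional to

$$r=j_{12}\cdot j_{34}+(m_u^2-m_t^2)(e_1\cdot e_2)(e_3\cdot e_4),\tag{9}$$

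where $j_{12}=(e_1\cdot e_2)(p_1-p_2)+2(e_1\cdot p_2)e_2-2(e_2\cdot p_1)e_1$. The second term of (9) cancels in (8). The first has total weights $1,-4,0$ at $s=0,M^2,2M^2$. This reproduces the combination $1/s-4/(s-M^2)$ found in Ref. [6].

Equation (4) also controls the high-energy limit. In each sector, gauge invariance allows us to subtract $\hat p/M$ from a longitudinal polarization $p/M+O(M/E)$, which leaves a bounded vector. Power counting then gives $A_n=O(E^{4-n})$ at generic fixed angles, in agreement with Ref. [17].

### C. Amplitudes with a scalar line

Couple a complex scalar $\zeta$ of mass $m_\zeta$ minimally to $A_\mu$. The amplitude with one scalar line is the matter action evaluated in the gauge perturbiner.

In higher dimensions, take a scalar $Z$ of squared mass $m_\zeta^2-M^2/2$, and set $Z=\psi\zeta$ and $Z^\dagger=\bar\psi\zeta^\dagger$. Since $\varepsilon\psi=0$,

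$$\big(\hat D^2-m_\zeta^2+\tfrac12M^2\big)Z=\psi\,(D^2-m_\zeta^2)\zeta .$$

Together with $\langle\bar\psi\psi\rangle=N$, this shows that the higher-dimensional amplitude is $N^{m+1}$ times the one we want.

Now expand $\bar\psi\psi=-\sum_{a,b}u_a\bar u_b$ as in Step 1. The line acts as an extra label $0$, which $\pi$ is allowed to fix:

$$A_n=-\sum_\pi(-1)^{\mathrm{cyc}\,\pi}\hat A_n(\pi).$$

Here $\pi$ permutes $\{0,\dots,m\}$ and fixes none of $1,\dots,m$. The scalar carries a further orthogonal momentum $v_0$, and the antiscalar carries $-v_{\pi(0)}$. Each term is an ordinary amplitude with one massive scalar line, for which the duality is known [18]. For $m=2$ the $t$-channel weights give $-1/t+2/(t-M^2)$, as in the Compton amplitude of Ref. [6].

## V. Quadratic gravity amplitudes from the double copy

Replacing color by kinematics in each sector of (4) gives

$$M_n=\sum_{\pi\in\mathcal D_m}\sum_\Gamma\frac{(-1)^{\mathrm{cyc}\,\pi}\,n_\Gamma(\pi)^2}{\prod_{I\in\Gamma}\big(p_I^2+m_I^2(\pi)\big)}=\sum_{\pi\in\mathcal D_m}(-1)^{\mathrm{cyc}\,\pi}\hat M_n(\pi).\tag{10}$$

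No propagator matrix is inverted, so there are no spurious poles. The argument of Sec. IV B gives $M_n=O(E^2)$ for all helicities. Note that we square before summing over sectors, so (10) differs from the four-point prescription of Ref. [6].

### A. The action of the double copy

Our second result is that, for all $n$ and $m$, Eq. (10) is the tree amplitude of gravitons and spin-two Merlin particles in the theory

$$\boxed{S=\int d^4x\sqrt{-g}\,e^{\sigma}\Big[\frac{2+\varphi^2}{3}\,\mathcal R-\frac1{M^2}\Big(\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}-\frac13\mathcal R^2\Big)+2(\partial\varphi)^2+\frac{M^2}3(\varphi^2-1)^2\Big].}\tag{11}$$

The vacuum is $g=\eta$, $\sigma=0$, $\varphi=1$, and

$$\mathcal R_{\mu\nu}=R_{\mu\nu}-\nabla_\mu\nabla_\nu\sigma,\qquad\mathcal R=R-2\Box\sigma-(\partial\sigma)^2$$

are the Bakry-Émery tensor and Perelman's scalar curvature [19]. Setting $\sigma=0$ and $\varphi=1$ leaves the Einstein-Weyl action

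$$S_{\rm EW}=\int d^4x\sqrt{-g}\,\Big[R-\frac1{2M^2}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\Big],$$

up to the Gauss-Bonnet term.

To prove (11), apply Steps 1 and 2 to Einstein gravity. By Appendix A, the perturbiner has $G_{\mu\nu}=g_{\mu\nu}+\varepsilon f_{\mu\nu}$ and $G_{\mu a}=z_aV_\mu$. Apart from terms that drop out of the action, $G_{ab}-\delta_{ab}$ is a combination of

$$P_{ab},\qquad z_az_b,\qquad\delta_{ab}w_a,\qquad\delta_{ab}\nu_a,\qquad\delta_{ab}\varepsilon\nu_a,$$

where $P_{ab}=u_a\bar u_b+u_b\bar u_a$ and $w_a=u_a\bar\psi+\psi\bar u_a$.

Diffeomorphisms with parameters $\varepsilon\xi^\mu(x)$ and $z_a\xi(x)$ preserve admissibility. At lowest order they shift $V_\mu$ by $\xi_\mu+\partial_\mu\xi$, and the coefficient of $P_{ab}$ by $2\xi$. We use them to remove both, order by order in $\lambda$. What remains can be parametrized, at $N=1$, as

$$G_{\mu\nu}=g_{\mu\nu}+\varepsilon f_{\mu\nu},\qquad G_{ab}=e^{2b_a}\delta_{ab}+\beta z_az_b,\qquad b_a=(1-\varphi)w_a+(\sigma+\gamma\varepsilon)\nu_a .\tag{12}$$

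Appendix B evaluates the Einstein-Hilbert action on (12). After a change of variables, all fields except $g$, $\sigma$ and $\varphi$ are auxiliary, and eliminating them gives (11). ∎

### B. Pure Einstein-Weyl amplitudes

For any number of gravitons, we now show that

$$M_n^{\rm EW}=M_n\qquad(m\le3),\tag{13}$$

$$M_n^{\rm EW}=M_n+\left[\int\!\sqrt{-g_0}\;R_{\mu\nu}R^{\mu\nu}\,\frac1{\Box(\Box-M^2)(\Box-2M^2)}\,R_{\rho\sigma}R^{\rho\sigma}\right]_{\lambda_1\cdots\lambda_n}\quad(m=4).\tag{14}$$

Here $g_0$ is the Ricci-flat perturbiner of the gravitons, and $\Box$ is its scalar wave operator. The tensor $R_{\mu\nu}$ is taken to first order in the Merlin legs. It solves $(\Box-M^2)R_{\mu\nu}+2R_{\mu\rho\nu\sigma}R^{\rho\sigma}=0$ on $g_0$, with linear waves $-\tfrac12M^2e_\mu e_\nu e^{ip\cdot x}$.

Let $g$ be the Einstein-Weyl perturbiner. The trace of its field equation gives $R=0$. The configuration $(g,\sigma=0,\varphi=1)$ therefore satisfies the $g$ and $\varphi$ equations of (11). By the contracted Bianchi identity, the remaining variation is

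$$\frac1{\sqrt{-g}}\frac{\delta S}{\delta\sigma}=J=-\frac{R_{\mu\nu}R^{\mu\nu}}{M^2}.$$

Without Merlin legs $R_{\mu\nu}$ vanishes, so $J$ is at least of second order in their parameters $\lambda_i$. The perturbiners of the two theories thus first differ at second order, and their actions at fourth order. This proves (13).

At fourth order we need only the linear response to $J$ on $g_0$. Put $g=e^{2\omega}g_0$, $\varphi=1+\chi$ and $Y=\sigma+3\omega$.

This ansatz suffices. By the Bianchi identity and the Weyl invariance of the $C^2$ term, the three scalars mix with a general metric perturbation only through its linearized Ricci scalar. The metric equation therefore has the form $(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)X=0$ for a scalar $X$. It follows from its trace, since $\Box$ is invertible off shell.

To first order, $\mathcal R_{\mu\nu}=-\nabla_\mu\nabla_\nu(Y-\omega)-g_{\mu\nu}\Box\omega$ and $\mathcal R=-2\Box Y$. The quadratic Lagrangian is

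$$\mathcal L_2=-\frac3{M^2}\,\omega\Box(\Box-M^2)\omega+\frac1{3M^2}\,Y\Box(\Box-3M^2)Y-\frac43\chi\Box Y+\frac23\chi(2M^2-3\Box)\chi .$$

The $(Y,\chi)$ block of this quadratic form $\mathcal Q$ has determinant $-\frac2{3M^2}\Box(\Box-M^2)(\Box-2M^2)$. In particular, (11) has a well-defined propagator, with scalar poles only at $0$, $M^2$ and $2M^2$.

For $\sigma=Y-3\omega$ we find

$$\mathcal Q^{-1}_{\sigma\sigma}=\frac{M^2(3\Box-2M^2)}{\Box(\Box-M^2)(\Box-2M^2)}-\frac{3M^2}{\Box(\Box-M^2)}=\frac{4M^4}{\Box(\Box-M^2)(\Box-2M^2)} .$$

The extremum of $\mathcal L_2+J\sigma$ is $-\frac14J\mathcal Q^{-1}_{\sigma\sigma}J$. Its integral is $S-S_{\rm EW}$ at fourth order, which proves (14). ∎

### C. Scattering of four gravitational Merlin particles

At four points, $M_4$ is the combination (8) with $\hat A$ replaced by $\hat M$. Equation (14) becomes

$$M_4^{\rm EW}=M_4+\frac{M^8}2\left[\frac{(e_1\cdot e_2)^2(e_3\cdot e_4)^2}{s(s-M^2)(s-2M^2)}+(2\leftrightarrow3)+(2\leftrightarrow4)\right].\tag{15}$$

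This gives an independent check of (11), because pure Einstein-Weyl gravity has no pole at $s=2M^2$. The $s$-channel residue of $\hat M_4$ is $-r^2/32$, with $r$ given by (9). Its normalization follows from the term $-\frac14G^{PQ}\partial_Ph_{MN}\partial_Qh^{MN}$ of the Einstein-Hilbert action.

Three sectors have a pole at $2M^2$. They have $m_u^2-m_t^2=2M^2,-2M^2,0$ and weights $1,1,-2$, so their residues add to $-\frac14M^4(e_1\cdot e_2)^2(e_3\cdot e_4)^2$. The second term of (15) cancels this exactly.

One might hope to avoid the correction by choosing other sectors. However, *no finite linear combination of Kaluza-Klein graviton amplitudes with constant weights equals $M_4^{\rm EW}$.* The proof uses a sum rule of the kind studied in Ref. [20].

Suppose such a combination exists, and let $\mathbb E$ denote the weighted sum over its sectors. Write $(x_1,x_2,x_3)=(m_s^2,m_t^2,m_u^2)/M^2$, so that $x_1+x_2+x_3=4$. The two structures in (9) have a nonconstant ratio at fixed $s$. We may therefore match their three quadratic monomials separately at each pole.

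Matching $(j_{12}\cdot j_{34})^2$ with (15), and doing the same in the other channels, gives

$$\mathbb E[F(x_i)]=F(0)-4F(1)\tag{16}$$

for every function $F$. The absence of poles away from $0$ and $M^2$ gives

$$\mathbb E\big[x_1(x_1-1)(x_2-x_3)^2\big]=0\tag{17}$$

and its cyclic images.

Set $\ell_i=3x_i-4$ and $T_k=\sum_i\ell_i^k$. Since $T_1=0$, we have $(\ell_2-\ell_3)^2=2T_2-3\ell_1^2$ and $T_2^2=2T_4$. Hence

$$81\sum_{\rm cyc}x_1(x_1-1)(x_2-x_3)^2=\sum_i(\ell_i^2+5\ell_i+4)(2T_2-3\ell_i^2)=T_4-15T_3+12T_2 .$$

Apply $\mathbb E$ to both sides. The left side vanishes by (17). By (16), the right side is $3(252+900+144)\ne0$, a contradiction. ∎

## VI. Summary

Color-kinematics duality holds for all tree amplitudes of higher-derivative Yang-Mills theory, in the sector-by-sector form (4), with any number of Merlin legs. The double copy has no spurious poles and is generated by the local action (11). This extends the four-point results of Ref. [6] to all multiplicities without adding fields to the gauge theory.

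On the gravity side, the map to pure Einstein-Weyl theory is exact through three Merlin legs. From four legs on, scalars are exchanged, including one of mass $\sqrt2M$ that is not a product of gauge-theory states.

Our results are confined to tree level, and we have not treated fermions or gravitating matter. For pure Einstein-Weyl amplitudes with five or more Merlin legs, the action (11) determines what must be subtracted from (10), but we have not put that subtraction in closed form.

## Appendix A – Admissible tensors

Every admissible tensor is a sum of terms of the following form. Kronecker deltas group the free indices into blocks. Each block carries one factor $u_a$, $\bar u_a$ or $\nu_a$, and the whole is multiplied by a monomial in $\psi,\bar\psi,N$.

This form is preserved by products. It is preserved by derivatives, because $\partial_a\psi=iu_a$ and $\partial_au_b=i\delta_{ab}u_b$, with conjugate rules for barred quantities. It is also preserved by contractions. Merging two blocks multiplies their factors, and the only nonzero product is $\bar u_au_a=\nu_a$. A block left with no free index sums to $\psi$, $\bar\psi$ or $N$. The number $d$ never appears.

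Two symmetries restrict the possibilities. First, each term has equally many $\theta$'s and $\bar\theta$'s. Second, the map $y\to-y$, $\theta\to\bar\theta$, $\bar\theta\to-\theta$ fixes $\varepsilon$ and $N$. It therefore multiplies an admissible tensor of rank $k$ by $(-1)^k$. This map exchanges $u_a\bar\psi$ with $\psi\bar u_a$ and fixes $\nu_a$.

Using $\psi^2=\bar\psi^2=0$, we obtain the following spanning sets, up to powers of $N$:

- **Scalars:** $1$ and $\varepsilon$.
- **Vectors:** $z_a=i(u_a\bar\psi-\psi\bar u_a)$.
- **Symmetric tensors:** $P_{ab}$, $\varepsilon P_{ab}$, $\delta_{ab}U_a$ and $\nu_aU_b+\nu_bU_a$, where $U_a$ is one of $w_a,\nu_a,\varepsilon\nu_a$.

The tensors $\nu_aU_b+\nu_bU_a$ drop out of the action. In any full contraction, the index on $\nu_a$ meets another block carrying $u_a$, $\bar u_a$ or $\nu_a$, and the product vanishes.

With $Q_{ab}=u_a\bar u_b-u_b\bar u_a$, direct multiplication gives

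$$\varepsilon z_a=\varepsilon w_a=w_az_a=0,\qquad w_a^2=z_a^2=2\varepsilon\nu_a,\qquad z_az_b=-\varepsilon P_{ab},\qquad\sum_aw_a=2\varepsilon,$$

$$P_{aa}=-2\nu_a,\qquad Q_{ab}^2=-P_{ab}^2=2\nu_a\nu_b,\qquad iQ_{ab}z_a=\nu_aw_b,$$

$$\partial_az_b=P_{ab}-\delta_{ab}w_a,\qquad\partial_aw_b=\delta_{ab}z_a+iQ_{ab}.$$

## Appendix B – Derivation of the gravitational action

We evaluate the Einstein-Hilbert action on (12), with $N=1$ and $M^2=2$.

**The diagonal internal metric.** First set $\beta=0$. Define $q=2\varphi-1-\gamma$, so that $\sum_ab_a=\sigma+(1-q)\varepsilon$. With $s_a=\sum_{c\ne a}b_c$, the scalar curvature of a diagonal metric is

$$R^0=-\sum_ae^{-2b_a}\Big[2\partial_a^2s_a+(\partial_as_a)^2+\sum_{c\ne a}(\partial_ab_c)^2-2\,\partial_ab_a\,\partial_as_a\Big].$$

The rules of Appendix A give

$$\partial_ab_a=(1-\varphi)z_a,\qquad\partial_as_a=(\varphi-q)z_a,\qquad\partial_a^2s_a=-(\varphi-q)(2\nu_a+w_a).$$

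For $c\ne a$ they give $\partial_ab_c=i(1-\varphi)Q_{ac}+\gamma z_a\nu_c$. Hence $\sum_{c\ne a}(\partial_ab_c)^2=-2(1-\varphi)^2\nu_a$. In the prefactor $e^{-2b_a}$, only $1-2(1-\varphi)w_a$ contributes. The result is

$$R^0=2\varphi^2+2-4q+2(\varphi^2-q^2)\varepsilon .$$

**The term $\beta z_az_b$.** Let $H_{ab}=\nabla_a\nabla_b\varepsilon$ in the diagonal metric. Its components are

$$H_{ab}=P_{ab}-z_a\partial_bb_a-z_b\partial_ab_b\qquad(a\ne b),$$

$$H_{aa}=P_{aa}-w_a-z_a\partial_ab_a+\sum_{c\ne a}e^{2b_a-2b_c}z_c\,\partial_cb_a .$$

Thus $H_{ab}=P_{ab}-\varphi\,w_a\delta_{ab}$, up to multiples of $\nu_aw_b+\nu_bw_a$ and $\varepsilon\nu_a\delta_{ab}$, which do not contribute to $|H|^2$. Using also $b_az_a=0$, we find

$$|z|^2=2\varepsilon,\qquad H\!\cdot\! z=z,\qquad\mathrm{tr}H=\nabla^2\varepsilon=-2-2q\varepsilon,\qquad|H|^2=-2+2\varphi^2\varepsilon .$$

Bochner's identity, $\frac12\nabla^2|z|^2=|H|^2+z\cdot\nabla\,\mathrm{tr}H+\mathrm{Ric}(z,z)$, then gives $\mathrm{Ric}(z,z)=2(q-\varphi^2)\varepsilon$.

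The full internal metric is the one induced on the graph of $\sqrt\beta\,\varepsilon$ over the diagonal metric. With $W=1+2\beta\varepsilon$, the Gauss equation reads

$$R_{\rm int}=R^0+\frac\beta W\Big[(\mathrm{tr}H)^2-|H|^2-2\,\mathrm{Ric}(z,z)\Big]-\frac{2\beta^2}{W^2}\Big[\mathrm{tr}H\;H(z,z)-|H\!\cdot\! z|^2\Big].$$

The $\beta^2$ terms cancel, leaving $R_{\rm int}=R^0+6\beta+\beta(4q+2\varphi^2)\varepsilon$. Put $\rho=q-\beta$. Then $R_{\rm int}=r_0+r_1\varepsilon$, with

$$r_0=2\varphi^2+2-4\rho+2\beta,\qquad r_1=2\varphi^2-2\rho^2+2\beta^2+2\beta\varphi^2 .$$

For the internal block $\mathsf G=(G_{ab})$ we also have

$$\Sigma\equiv\log\sqrt{\det\mathsf G}=\sigma+(1-\rho)\varepsilon,\qquad\tfrac14\mathrm{tr}\big(\mathsf G^{-1}\partial_\mu\mathsf G\,\mathsf G^{-1}\partial_\nu\mathsf G\big)=2\varepsilon\,\partial_\mu\varphi\,\partial_\nu\varphi .$$

**The full action.** For a block-diagonal metric, no term of the scalar curvature has one $x$ derivative and one $y$ derivative. The standard toroidal reduction formula therefore applies to each pair of derivatives separately. Write $\mathsf g=g+\varepsilon f$ for the spacetime block and $f=f^\mu{}_\mu$ for the trace. Up to total derivatives, the Lagrangian is

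$$\sqrt{-\mathsf g}\,e^\Sigma\Big[R(\mathsf g)+\mathsf g^{\mu\nu}\partial_\mu\Sigma\,\partial_\nu\Sigma-2\varepsilon(\partial\varphi)^2+R_{\rm int}+\tfrac12\varepsilon\big(f^2-f_{\mu\nu}f^{\mu\nu}\big)\Big].$$

Here

$$\sqrt{-\mathsf g}=\sqrt{-g}\,\big(1+\tfrac12\varepsilon f\big),\qquad R(\mathsf g)=R+\varepsilon\big(\nabla^\mu\nabla^\nu f_{\mu\nu}-\Box f-f^{\mu\nu}R_{\mu\nu}\big).$$

Averaging sends $X_0+\varepsilon X_1$ to $X_0-X_1$. Define $\Lambda=\rho-f/2$ and integrate by parts. The result is

$$\mathcal L_4=\sqrt{-g}\,e^\sigma\Big[\Lambda\mathcal R+f^{\mu\nu}\mathcal R_{\mu\nu}+\tfrac12f_{\mu\nu}f^{\mu\nu}+2(\partial\varphi)^2+\mathcal U\Big],$$

$$\mathcal U=\Lambda r_0-r_1-\tfrac12f^2=2\Lambda(1+\varphi^2+\beta-\Lambda)-2\varphi^2-2\beta(\beta+\varphi^2).$$

The fields $f_{\mu\nu}$, $\beta$ and $\Lambda$ are auxiliary, with equations

$$f_{\mu\nu}=-\mathcal R_{\mu\nu},\qquad\beta=\tfrac12(\Lambda-\varphi^2),\qquad\Lambda=\tfrac13(\mathcal R+\varphi^2+2).$$

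Substitution gives

$$\mathcal L_4=\sqrt{-g}\,e^\sigma\Big[-\tfrac12\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}+\tfrac16(\mathcal R+\varphi^2+2)^2+2(\partial\varphi)^2-2\varphi^2+\tfrac12\varphi^4\Big].$$

Expanding the square yields (11) at $M^2=2$, and dimensional analysis restores $M$.
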